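\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dz}{\partial_2}
\newcommand{\E}{\mathcal{E}}

\title{A short proof of the non-commutative implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract:
We deduce the implicit function theorem of Agler and McCarthy, in both the
fine and the fat topology, directly from the classical implicit function
theorem. The derivative need only be non-singular on the zero set, and the
application to commuting solutions of $p(X,Y)=0$ reduces to one
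differentiation.

\section{Introduction}

Write $\M_n$ for the complex $n\times n$ matrices, and
$\M^{[d]}=\bigcup_{n\ge1}\M_n^d$. We call $\M_n^d$ the $n$th \emph{level}.
The norm of a tuple is the largest operator norm of its components. Direct
sums, and products with a single matrix, are taken componentwise.

Agler and McCarthy showed in \cite{am} that two matrices related by a
polynomial equation generically commute. Their example is
\[
p(X,Y)=\alpha X^2+\beta XY+\gamma YX .
\]
Put $H=YX-XY$. Taking the commutator of the equation $p(X,Y)=0$ with $X$
gives $\beta XH+\gamma HX=0$, which says that $H$ lies in the kernel of
$\partial p/\partial Y$. If that kernel is trivial, then $X$ and $Y$
commute. In \cite{am} such statements are consequences of an implicit
function theorem. We shall go in the other direction, and start the proof of
that theorem from this calculation.

\begin{defin}
An \emph{nc domain} is a set $U\subseteq\M^{[d]}$ that is open at each level
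and contains the direct sums and the unitary conjugates of its members.
A map $f:U\to\M^{[k]}$ is an \emph{nc function} if it preserves levels and
\[
f(x\oplus x')=f(x)\oplus f(x'),\qquad f(s^{-1}xs)=s^{-1}f(x)s
\]
for all $x,x'\in U$ and all invertible $s$ with $s^{-1}xs\in U$.
\end{defin}

An nc function is \emph{fine holomorphic}, or \emph{fat holomorphic}, if its
domain is open and it is locally bounded in the topology of that name; both
topologies are recalled in Section~\ref{sectop}. The main theorem of
\cite{am} is Theorem~\ref{main} below. For one equation it reads as follows.

\begin{theorem}
Let $d\ge2$, and let $f:U\to\M^{[1]}$ be fine (resp.\ fat) holomorphic on an
nc domain $U\subseteq\M^{[d]}$. If the derivative of $f$ in the last variable
is everywhere injective, then the entire zero set of $f$ is the graph of a
fine (resp.\ fat) holomorphic function of the other variables.
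\end{theorem}

The proof in \cite{am} takes the fine case from Pascoe's inverse function
theorem \cite{pas}. For the fat case, it first proves a fat inverse function
theorem, by means of a $4\times4$ block formula for the Hessian and Smith's
theorem on completely bounded maps. The difficulty there is to find one
radius that works for matrices of arbitrarily large size. Such a radius has
also been obtained
by Helton, Klep and McCullough \cite{hkm} and by Klep and \v Spenko
\cite{ks}, near the origin, from quantitative forms of the classical inverse
function theorem;
and by Abduvalieva and Kaliuzhnyi-Verbovetskyi \cite{akv}, in a local theorem
over general operator spaces, by carrying out the contraction argument with
uniform constants drawn from the calculus in \cite{kvv}.
Mancuso \cite{man} uses the Banach space inverse function theorem, for
functions that are given from the outset on domains of Hilbert space
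operators.

Our proof has two steps. In Section~\ref{seccomm} we repeat the calculation
above for an nc function. This shows at once that the zero set is a graph and
that the graph is that of an nc function. In Section~\ref{secfat} we regard
a bounded nc function on a fat neighborhood as a single map between Banach
spaces of bounded sequences. The classical implicit function theorem, in its
ordinary qualitative form, then supplies the common radius. No nc inverse
function theorem, higher order nc calculus or operator space theory is used,
and there are no constants to balance. The steps are combined in
Section~\ref{secift}, and Section~\ref{secalg} returns to polynomials.

Several ingredients are borrowed. The identity behind Lemma~\ref{comm} is
\cite[Lemma 2.5]{am}, a case of the difference formula in \cite{kvv}.
Testing the derivative at the direct sum of two solutions is Pascoe's idea
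\cite{pas}. Lemmas~\ref{hol} and \ref{amp} are well known, and are proved
here only to make the account complete. Passing to bounded sequences is a
familiar way to gain uniformity in functional analysis, though we have not
seen it used for this theorem.

\section{Background material}

The first lemma explains why the derivatives in the theorem exist. See
\cite{hkm,kvv}; the argument is the one presented in \cite{aspects}.

\begin{lemma}\label{hol}
If an nc function $f$ on an nc domain $U$ is locally bounded at each level,
then it is holomorphic at each level.
\end{lemma}

\begin{proof}
Fix $x\in U$. There are $\varepsilon,M>0$ such that, for
$\|h\|\le\varepsilon$ and $|t|\le1$, both $x+th$ and
\[
X_t=\begin{bmatrix}x+th&h\\0&x\end{bmatrix}
\]
lie in $U$, and $\|f(X_t)\|\le M$. For $t\ne0$ we have
$X_t=s^{-1}((x+th)\oplus x)s$ with
$s=\left[\begin{smallmatrix}I&t^{-1}I\\0&I\end{smallmatrix}\right]$, so the
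upper right block of $f(X_t)$ is $(f(x+th)-f(x))/t$. This quotient is bounded
by $M$, so $f$ is continuous at $x$. As $x$ was arbitrary, $f$ is also
continuous at $X_0$, so the quotient converges as $t\to0$ in $\C$.
A continuous function with complex partial derivatives everywhere is
holomorphic, by Osgood's lemma.
\end{proof}

For a map $G$ on a product of two spaces, $\dz G$ will denote the derivative
in the second factor: $\dz G(a)[h]=DG(a)[(0,h)]$. We need the existence part
of the classical implicit function theorem \cite[(10.2.1)]{die}.

\begin{theorem}\label{classical}
Let $E_1,E_2$ be Banach spaces, let $\Omega\subseteq E_1\times E_2$ be open,
and let $G:\Omega\to E_2$ be $C^1$. Suppose that $G(b,c)=0$ and that
$\dz G(b,c)$ has a bounded inverse. Then on some open ball about $b$ there is
a continuous map $\varphi$ with $\varphi(b)=c$, $(y,\varphi(y))\in\Omega$ and
$G(y,\varphi(y))=0$.
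\end{theorem}

\section{The fine and fat topologies}\label{sectop}

The nc domains are a basis for the \emph{fine} topology. For $a\in\M_n^d$,
let $a^{(m)}=I_m\otimes a$ be the direct sum of $m$ copies of $a$, and put
\[
F(a,r)=\{u^*xu:\ m\ge1,\ x\in\M_{mn}^d,\ \|x-a^{(m)}\|<r,\
u\in\M_{mn}\text{ unitary}\}.
\]
These sets are a basis for the \emph{fat} topology. By the triangle
inequality, $x\in F(a,r)$ implies $F(x,\varepsilon)\subseteq F(a,r)$ for small
$\varepsilon$. So a set is fat open exactly when it contains some $F(a,r)$
about each of its points $a$. Each $F(a,r)$ is an nc domain, so fat
holomorphic functions are fine holomorphic. Lemma~\ref{hol} applies to both.

From now on $1\le k\le d-1$, $U\subseteq\M^{[d]}$ is an nc domain, and
$f:U\to\M^{[k]}$ is fine holomorphic. We split $\M_n^d$ as
$\M_n^{d-k}\times\M_n^k$ and write its points as $(y,z)$. Thus $\dz f(a)$ is
a linear map of $\M_n^k$ into itself, invertible as soon as it is injective.
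The zero set
\[
Z=\{a\in U: f(a)=0\}
\]
is closed under direct sums and unitary conjugation.

\section{Commutators}\label{seccomm}

\begin{lemma}\label{comm}
Let $a=(y,z)\in Z$, with $\dz f(a)$ injective. Then every matrix $\Gamma$
that commutes with $y$ commutes with $z$.
\end{lemma}

\begin{proof}
For small $t$ the point
$e^{-t\Gamma}ae^{t\Gamma}=(y,e^{-t\Gamma}ze^{t\Gamma})$ lies in $U$, so $f$
vanishes there. Differentiating at $t=0$ gives
$\dz f(a)[z\Gamma-\Gamma z]=0$.
\end{proof}

\section{Solving the equation on a fat neighborhood}\label{secfat}

We identify $\M_{mn}^j$ with $\M_m\otimes\M_n^j$.

\begin{lemma}\label{amp}
If $a\in U$ and $m\ge1$, then $Df(a^{(m)})=\id_{\M_m}\otimes Df(a)$.
\end{lemma}

\begin{proof}
Let $P\in\M_m$ be an orthogonal projection of rank one. A unitary of the form
$u\otimes I$ conjugates $a^{(m)}+tP\otimes h$ to
$(a+th)\oplus a\oplus\dots\oplus a$. Hence, for small $t$,
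\[
f(a^{(m)}+tP\otimes h)=P\otimes f(a+th)+(I-P)\otimes f(a).
\]
So $Df(a^{(m)})[P\otimes h]=P\otimes Df(a)[h]$, and such $P$ span $\M_m$.
\end{proof}

\begin{prop}\label{solve}
Let $a=(b,c)\in Z\cap\M_n^d$, with $\dz f(a)$ injective. Suppose that
$F(a,2r)\subseteq U$ and that $\|f\|\le M$ on $F(a,2r)$. Then there is
$\delta>0$ such that for each $y\in F(b,\delta)$ there is a $z$ with
$(y,z)\in Z\cap F(a,r)$.
\end{prop}

\begin{proof}
Let $\E^j$ be the Banach space of bounded sequences $(x_m)_{m\ge1}$ with
$x_m\in\M_{mn}^j$, under the supremum norm. Let $\Omega$ be the open ball of
radius $r$ about $\mathbf a=(a^{(m)})_m$ in $\E^d=\E^{d-k}\times\E^k$, and
define
\[
G:\Omega\to\E^k,\qquad G\big((x_m)_m\big)=\big(f(x_m)\big)_m .
\]
Then $G(\mathbf a)=0$. We check the other two hypotheses of
Theorem~\ref{classical}.

If $\|x-a^{(m)}\|<r$ and $\|h\|,\|h'\|\le1$, then $f(x+th+t'h')$ is
holomorphic and bounded by $M$ for $|t|,|t'|<r/2$. Cauchy's inequalities give
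$\|Df(x)\|\le2M/r$ and $\|D^2f(x)\|\le4M/r^2$. These bounds do not involve
$m$, so Taylor's formula in each coordinate shows that $G$ is Fr\'echet
differentiable, that $DG$ is computed coordinatewise, and that $DG$ is
Lipschitz. Thus $G$ is $C^1$.

By Lemma~\ref{amp}, $\dz G(\mathbf a)$ acts in every coordinate as
$\id\otimes L$, where $L=\dz f(a)$. Let $e_1,\dots,e_{kn^2}$ be the standard
basis of $\M_n^k$. If $h=\sum_\nu T_\nu\otimes e_\nu\in\M_{mn}^k$, then each
$T_\nu$ is a submatrix of a component of $h$, so
\[
\|(\id\otimes L^{-1})h\|=\Big\|\sum_\nu T_\nu\otimes L^{-1}e_\nu\Big\|
\le\|h\|\sum_\nu\|L^{-1}e_\nu\| .
\]
Again the bound does not involve $m$, so $\dz G(\mathbf a)$ has a bounded
inverse.

Let $\delta$ be the radius of the ball given by Theorem~\ref{classical}.
If $\|y-b^{(m)}\|<\delta$, replace the $m$th term of $(b^{(j)})_j$ by $y$,
apply $\varphi$, and let $z$ be the $m$th term of the result. Then $f(y,z)=0$
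and $\|(y,z)-a^{(m)}\|<r$. The remaining points of $F(b,\delta)$ are unitary
conjugates of such $y$, and $Z\cap F(a,r)$ is unitarily invariant.
\end{proof}

\section{The implicit function theorem}\label{secift}

The following is \cite[Theorem 6.1]{am}, except that injectivity is assumed
there at every point of $U$.

\begin{theorem}\label{main}
Let $U\subseteq\M^{[d]}$ be an nc domain, let $1\le k\le d-1$, and let
$f:U\to\M^{[k]}$ be fine holomorphic, with zero set $Z$. Suppose that
$\dz f(a)$, the derivative in the last $k$ variables, is injective for every
$a\in Z$. Then
\[
W=\{y\in\M^{[d-k]}:(y,z)\in Z\text{ for some }z\}
\]
is an nc domain, and there is a fine holomorphic $g:W\to\M^{[k]}$ with
\[
Z=\{(y,g(y)):y\in W\}.
\]
If $f$ is fat holomorphic, then $W$ is fat open and $g$ is fat holomorphic.
\end{theorem}

\begin{proof}
Let $(y,z)$ and $(y',z')$ be points of $Z$ at level $n$, and let $s\in\M_n$.
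Their direct sum is in $Z$. Applying Lemma~\ref{comm} there, with
$\Gamma=\left[\begin{smallmatrix}0&s\\0&0\end{smallmatrix}\right]$, gives
\begin{equation}\label{inter}
ys=sy'\quad\Longrightarrow\quad zs=sz'.
\end{equation}
With $s=I$, this says that $Z$ is the graph of a function $g$ on $W$. With
$s$ invertible, it says that $g$ respects similarities. Since $Z$ is closed
under direct sums and unitary conjugation, so is $W$, and $g$ respects direct
sums.

Apply Theorem~\ref{classical} to $f$ at a point of $Z$, within its own level.
The map $\varphi$ must agree with $g$, so at each level $W$ is open and $g$
is continuous. Hence $W$ is an nc domain, and so are the sets
$\{y\in W:\|g(y)\|<R\}$ for $R>0$. These cover $W$, so $g$ is fine
holomorphic.

Finally, let $f$ be fat holomorphic, let $b\in W$, and put $a=(b,g(b))$.
Proposition~\ref{solve} applies for some $r>0$. It gives
$F(b,\delta)\subseteq W$, and $(y,g(y))\in F(a,r)$ for $y\in F(b,\delta)$.
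So $\|g\|\le\|a\|+r$ on $F(b,\delta)$. Thus $W$ is fat open and $g$ is fat
holomorphic.
\end{proof}

The inversion results on which the original proof rests, \cite{pas} in the
fine case and \cite[Theorem 5.6]{am} in the fat case, now come out as
consequences.

\begin{cor}
Let $\Phi:V\to\M^{[k]}$ be fine (resp.\ fat) holomorphic on an nc domain
$V\subseteq\M^{[k]}$, with $D\Phi$ everywhere injective. Then $\Phi$ is
injective, and $\Phi^{-1}$ is fine (resp.\ fat) holomorphic on $\Phi(V)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to $f(y,z)=\Phi(z)-y$ on
$\{(y,z)\in\M^{[2k]}:z\in V\}$.
\end{proof}

\section{Free algebraic sets}\label{secalg}

The commutation theorem \cite[Theorem 9.7]{am} needs no implicit function
at all.

\begin{theorem}
Let $p=(p_1,\dots,p_k)$ be polynomials in the non-commuting variables $X$ and
$Y=(Y^1,\dots,Y^k)$, and let $X_0\in\M_n$.

(i) Suppose that $X_0$ is diagonalizable, and that $p(\lambda,\cdot)$ has a
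zero in $\C^k$ for each eigenvalue $\lambda$ of $X_0$. Then $p(X_0,Y)=0$ has
a solution whose components all commute with $X_0$.

(ii) If $p(X_0,Y_0)=0$ and some $Y_0^j$ does not commute with $X_0$, then
$\dz p(X_0,Y_0):\M_n^k\to\M_n^k$ is singular.
\end{theorem}

\begin{proof}
(i) Write $X_0=s^{-1}(\lambda_1\oplus\dots\oplus\lambda_n)s$, choose
$w_i\in\C^k$ with $p(\lambda_i,w_i)=0$, and take
$Y=s^{-1}(w_1\oplus\dots\oplus w_n)s$.

(ii) This is Lemma~\ref{comm} with $f=p$ and $\Gamma=X_0$.
\end{proof}

\begin{remark}
In the version of \cite{am} dated February 19, 2014, part (i) asks only that
each $p_j(\lambda,\cdot)$ separately have a zero. For $k=1$ that is the same
condition. For $k\ge2$ a common zero has to be assumed, as is shown by
$p_1=Y^1+Y^2$ and $p_2=Y^1+Y^2-1$.
\end{remark}

\end{document}
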